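\documentclass[a4paper,12pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.5cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=black}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}

\newcommand{\RP}{R\!P}
\newcommand{\Rall}{\mathcal{R}}
\newcommand{\Rnull}{\underline{\mathcal{R}}}

\title[A Short Proof of the Axiomatization of Random Priority]{A Short Proof of the Axiomatization of the Random Priority Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider lotteries over assignments of indivisible objects, one per agent. Basteck (2025) showed that Random Priority is the only rule that is ex post efficient, treats equals equally, and satisfies any one of three conditions: probabilistic monotonicity, strategy-proofness together with weak object-wise non-bossiness, or pairwise responsiveness. We give a short proof of the full theorem, including objects with multiple copies and outside options. The proof attaches a cost to every assignment at every profile. It then shows, by means of supporting prices, that there can be no costliest assignment on which a rule satisfying the axioms departs from Random Priority.
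\end{abstract}

\maketitle

\section{Introduction}

When school seats, offices or apartments are handed out without payments, a common way to settle competing claims is to draw lots for the order in which people may choose. The resulting Random Priority rule ($\RP$), or random serial dictatorship, selects only efficient assignments, does not discriminate between agents with the same preferences, and gives nobody a reason to misreport.

These three properties do not single it out. They determine agents' assignment probabilities for three agents and three objects \citep{bm2001}, but not in general \citep{erdil2014,be2025}; \cite{bzh2026} identify the market sizes for which they do. Characterizations therefore rest on stronger requirements. \cite{pt2024} use obvious strategy-proofness. \cite{basteck2025} uses probabilistic monotonicity, which says that an assignment must not become less likely when it rises in everybody's ranking, and shows that two other inter-profile conditions serve equally well.

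Basteck's theorem has many consequences. As he observes, it contains the equivalence of $\RP$ and the core from random endowments \citep{knuth1996,as1998}, as well as the result of \cite{bade2020} that every efficient, strategy-proof and non-bossy deterministic rule turns into $\RP$ once it is symmetrized. \cite{dk2025} weaken its efficiency requirement, and \cite{mno2026} use it to sharpen the characterization by obvious strategy-proofness.

These later papers apply the theorem, and the only proof of it that we know is the original one. That proof is an induction over objects, which carries along a shrinking domain of profiles, a set of objects pushed to the bottom of the rankings, and a set of agents whose preferences have been frozen. Each step contains a second induction over the holders of an object, with two cases for each holder. The process can end in two ways, which are refuted separately.

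This paper replaces the two inductions by one extremal choice and one change of preferences. We assign a cost to each assignment at each profile. Given an efficient assignment, we write down a profile that leaves all its upper contour sets intact and at which it is the cheapest efficient assignment, uniquely so up to exchanges among agents with identical preferences (Lemma~\ref{lem}). Applied to the \emph{costliest} assignment on which a rule differs from $\RP$, this gives a profile at which all discrepancies between the two rules are equal. They must also sum to zero, which is impossible.

Several ingredients are borrowed. From \cite{basteck2025} we take the cycle of implications, the idea of making preferences more alike while preserving a discrepancy, and the final conflict between equal treatment and probabilities that sum to one. That envy is acyclic at an efficient assignment is a standard fact, closely tied to the representation of such assignments by priority rules \citep{as1998}. Certifying a cheapest assignment by prices goes back to \cite{kb1957} and \cite{ss1971}. What we add is the cost function, Lemma~\ref{lem}, and the extremal argument. No outside result is used in the proofs.

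Section~\ref{model} sets up the model. Section~\ref{results} states the theorem and proves its main implication, and Section~\ref{conclusion} comments on what the argument requires. The remaining implications are verified in the appendix.

\section{Model}\label{model}

\subsection{Agents, objects, preferences}

There is a set $N$ of $n\geq 1$ agents and a finite set $O$ of objects. Object $x$ comes in $q_x\geq 0$ copies, and $\sum_{x\in O}q_x\geq n$. The set $O$ may contain a null object $\emptyset$, with $q_\emptyset=n$, which stands for remaining unassigned.

Agent $i$'s preference is a linear order $R_i$ on $O$ with strict part $P_i$, and $U(x,R_i)=\{y\in O\mid yP_ix\}$ is her upper contour set at $x$. A \emph{swap} of $x$ and $y$ reverses two objects that are adjacent in $R_i$ and changes nothing else. We consider two domains: the set $\Rall$ of all profiles $R=(R_i)_{i\in N}$ and, if there is a null object, the set $\Rnull$ of profiles at which everybody ranks $\emptyset$ last. One of the two is fixed throughout, and the axioms below refer to profiles in that domain.

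\subsection{Random assignments}

An \emph{assignment} is a map $\mu:N\to O$ that gives each object $x$ to at most $q_x$ agents, and $\mathcal{M}$ is the set of assignments. We call $\mu$ \emph{efficient} at $R$ if no other assignment is weakly preferred by all agents. A \emph{random assignment rule} $f$ selects a lottery over $\mathcal{M}$ at every profile. We write $f_\mu(R)$ for the probability of $\mu$, and $f^{ix}(R)=\sum_{\mu:\mu_i=x}f_\mu(R)$ for the probability that $i$ receives $x$.

The axioms are those of \cite{basteck2025}. Two of them concern a single profile. A rule $f$ satisfies
\begin{itemize}
\item \emph{ex post efficiency} if $f_\mu(R)=0$ whenever $\mu$ is not efficient at $R$;
\item \emph{equal-treatment-of-equals} if $f_\mu(R)=f_\nu(R)$ whenever $\nu$ arises from $\mu$ by exchanging the objects of two agents $i,j$ with $R_i=R_j$.
\end{itemize}
The other four compare profiles. A rule $f$ satisfies
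\begin{itemize}
\item \emph{probabilistic monotonicity} if $f_\mu(R')\geq f_\mu(R)$ whenever $U(\mu_i,R_i')\subseteq U(\mu_i,R_i)$ for all $i$;
\item \emph{strategy-proofness} if $\sum_{y\in U(x,R_i)}f^{iy}(R)\geq\sum_{y\in U(x,R_i)}f^{iy}(R_i',R_{-i})$ for all $R$, $i$, $R_i'$ and $x$;
\item \emph{weak object-wise non-bossiness} if, whenever $R_i'$ arises from $R_i$ by a swap and $f^{iz}(R)=f^{iz}(R_i',R_{-i})$, we have $f_\mu(R)=f_\mu(R_i',R_{-i})$ for all $\mu$ with $\mu_i=z$;
\item \emph{pairwise responsiveness}\footnote{The notion originates with \cite{gibbard1977}.} if $f_\mu(R)=f_\mu(R_i',R_{-i})$ whenever $R_i'$ arises from $R_i$ by a swap of two objects other than $\mu_i$.
\end{itemize}

Given an order $\rhd$ of the agents, the priority rule $f^\rhd$ lets each agent in turn take her favourite among the objects of which a copy is left. The \emph{Random Priority rule} draws the order uniformly: $\RP_\mu(R)$ is the fraction of the $n!$ orders $\rhd$ for which $f^\rhd(R)=\mu$.

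\section{Results}\label{results}

\subsection{Axiomatisation}

\begin{theorem}[\citealp{basteck2025}]\label{thm}
Let $f$ be a random assignment rule on $\Rall$ or on $\Rnull$ that satisfies ex post efficiency and equal-treatment-of-equals. Then the following are equivalent:
\begin{enumerate}
\item $f$ satisfies probabilistic monotonicity;
\item $f$ satisfies strategy-proofness and weak object-wise non-bossiness;
\item $f$ satisfies pairwise responsiveness;
\item $f=\RP$.
\end{enumerate}
\end{theorem}

The appendix checks that $\RP$ is ex post efficient and treats equals equally, and that $(4)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$. In particular, $\RP$ is pairwise responsive. The substance of the theorem is $(3)\Rightarrow(4)$, which we now prove in full.

First, a pairwise responsive rule depends on preferences only through upper contour sets:
\begin{equation}\label{eq.inv}
U(\mu_i,R_i')=U(\mu_i,R_i)\text{ for all }i\quad\Longrightarrow\quad f_\mu(R')=f_\mu(R).
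\end{equation}
Indeed, we can pass from $R_i$ to $R_i'$ by repeatedly swapping adjacent objects that $R_i'$ ranks the other way round. No such swap involves $\mu_i$, and on $\Rnull$ none involves $\emptyset$.

Next, number the objects so that $O=\{1,\dots,m\}$, giving the number $1$ to the null object if there is one. Define the \emph{cost} of an object and of an assignment by
\[
c(x,R_i)=2^{\,x+\sum_{y\in U(x,R_i)}y},\qquad C(\mu,R)=\sum_{i\in N}c(\mu_i,R_i).
\]
Costs increase strictly as one goes down a ranking. Moreover, a value of $c$ that is smaller than another is at most half of it.

\begin{lemma}\label{lem}
Let $\mu$ be efficient at $R$. There is a profile $R'$ in the same domain, with $U(\mu_i,R_i')=U(\mu_i,R_i)$ for all $i$, that has the following property. If $\nu$ is efficient at $R'$ and $C(\nu,R')\leq C(\mu,R')$, then $\nu$ arises from $\mu$ by permuting objects among agents with identical preferences in $R'$.
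\end{lemma}

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
Let $g=f-\RP$ and suppose that $g\neq0$. Among the finitely many pairs $(\mu,R)$ with $g_\mu(R)\neq0$, choose one that maximizes $C(\mu,R)$. Both rules are ex post efficient, so $\mu$ is efficient at $R$. Take $R'$ from Lemma~\ref{lem}. Then $C(\mu,R')=C(\mu,R)$ and, by \eqref{eq.inv}, $g_\mu(R')=g_\mu(R)\neq0$.

Any $\nu$ with $g_\nu(R')\neq 0$ is efficient at $R'$ and, by maximality, satisfies $C(\nu,R')\leq C(\mu,R')$. By the lemma, $\nu$ is reached from $\mu$ through exchanges between equals, so $g_\nu(R')=g_\mu(R')$. Thus all non-zero terms of $\sum_\nu g_\nu(R')$ are equal, and there is at least one. But this sum is $1-1=0$.
\end{proof}

\subsection{Supporting prices}

To prove the lemma, we align preferences with a common ranking as far as the upper contour sets allow, and use the costs under that ranking as prices.

\begin{proof}[Proof of Lemma~\ref{lem}]
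Write $U_i=U(\mu_i,R_i)$, and let $E$ be the set of objects $x$ that $\mu$ gives to exactly $q_x$ agents.

\smallskip
\emph{Step A: the profile.} For each agent $i$, draw an arrow from $\mu_i$ to every object in $U_i$. Since $\mu$ is efficient, every arrow ends in $E$, as otherwise an agent could move to a spare copy. There is also no cycle, as otherwise agents could trade along it. Hence there is a ranking $R_0$ of $O$ in which all arrows point upwards, the objects in $E$ come first, and the other objects follow in decreasing order of their numbers. Define
\[
R_i':\qquad\text{first }U_i,\quad\text{then }\mu_i,\quad\text{then all remaining objects},
\]
where the first and the last block are each ordered by $R_0$. This preserves $U_i$, so $\mu$ is efficient at $R'$ too.

If the domain is $\Rnull$, then $R_0$ ranks $\emptyset$ last: either somebody holds $\emptyset$, and arrows lead from it to all other objects, or nobody does, and it lies outside $E$ and has the smallest number. Each $R_i'$ then ranks $\emptyset$ last as well, so $R'\in\Rnull$.

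\smallskip
\emph{Step B: the prices.} For $x\in E$ let $\bar x=x$, and for $x\notin E$ let $\bar x$ be the $R_0$-best object outside $E$. Define the price of $x$ and its net cost to agent $i$ by
\[
p(x)=c(\bar x,R_0),\qquad d_i(x)=c(x,R_i')-p(x).
\]
Note that $p(x)\leq c(x,R_0)$. We claim that
\begin{equation}\label{eq.min}
\mu_i\text{ minimizes }d_i,\text{ and is the only minimizer if }R_i'\neq R_0.
\end{equation}
By the choice of $R_0$ we have $U_i\subseteq U(\bar\mu_i,R_0)$ and, as numbers, $\mu_i\leq\bar\mu_i$. Therefore $c(\mu_i,R_i')\leq p(\mu_i)$. Equality requires $U_i=U(\bar\mu_i,R_0)$ and $\mu_i=\bar\mu_i$, and hence $R_i'=R_0$.

If $R_i'=R_0$, then $d_i(\mu_i)\leq0\leq d_i(x)$ for all $x$, as claimed. If $R_i'\neq R_0$, then $c(\mu_i,R_i')<p(\mu_i)$. Both are powers of two, so
\[
d_i(\mu_i)\leq-\tfrac12\,p(\mu_i).
\]
Every other object $x$ has a larger net cost:
\begin{itemize}
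\item If $x\in U_i$, then $R_0$ ranks $x$ above $\bar\mu_i$. So $p(x)\leq\frac12p(\mu_i)$, and $d_i(x)>-p(x)\geq-\frac12p(\mu_i)$.
\item If $x$ is in the last block of $R_i'$, then $U(x,R_i')\supseteq U(x,R_0)$. So $c(x,R_i')\geq c(x,R_0)\geq p(x)$, and $d_i(x)\geq0$.
\end{itemize}
This proves \eqref{eq.min}.

\smallskip
\emph{Step C: adding up.} Copies that $\mu$ leaves unassigned belong to objects outside $E$, and these all carry the highest price. So $\mu$ uses $n$ lowest-priced copies, and $\sum_ip(\nu_i)\geq\sum_ip(\mu_i)$ for every assignment $\nu$. If $C(\nu,R')\leq C(\mu,R')$, subtracting gives $\sum_id_i(\nu_i)\leq\sum_id_i(\mu_i)$. By \eqref{eq.min}, $\nu_i=\mu_i$ for every agent with $R_i'\neq R_0$.

The other agents, say $k$ in number, share the ranking $R_0$. At an efficient assignment none of them prefers an object with a spare copy to her own. So if $\nu$ is efficient at $R'$, then under both $\mu$ and $\nu$ they hold the $k$ best of the remaining copies according to $R_0$. Thus $\nu$ merely permutes their objects.
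\end{proof}

\begin{exmp}
Take three agents, objects $1,2,3$ in unit supply, and $\mu=(1,2,3)$. Let the agents' rankings, from best to worst, be $R=(132,\,123,\,231)$. Then $R_0=123$ and $R'=(123,\,123,\,231)$. The prices of the three objects are $2,8,64$, and the third agent's net costs are $62,-4,-32$. Four assignments are efficient at $R'$. The assignments $\mu$ and $(2,1,3)$ cost $42$, while $(1,3,2)$ and $(3,1,2)$ cost $70$. Hence a discrepancy between $f$ and $\RP$ at $(\mu,R)$ would have to be offset by a costlier one at $R'$. The plain sum of ranks could not serve as the cost here, since it equals $5$ for all four assignments.
\end{exmp}

\section{Concluding remarks}\label{conclusion}

The proof of $(3)\Rightarrow(4)$ uses nothing about $\RP$ beyond the fact that it satisfies the axioms. It shows that the axioms form a triangular system. At the profile $R'$ of Lemma~\ref{lem}, the requirement that probabilities sum to one determines $f_\mu(R)$ from the probabilities of strictly costlier assignments.

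Non-negativity of probabilities plays no role either. The argument shows that a real-valued function $g_\mu(R)$ is identically zero if it vanishes at inefficient assignments, treats equals equally, is pairwise responsive, and sums to zero at each profile. For $q_x\in\{0,1\}$ this is Lemma~2 of \cite{mno2026}, who deduce it from Theorem~\ref{thm} by an induction on the number of agents and a perturbation of $\RP$. Here it is obtained directly, and for arbitrary numbers of copies.

\appendix
\section{Remaining steps in the proof of Theorem~\ref{thm}}

The arguments below apply to both domains. Those concerning $\RP$ are standard.

\medskip
\emph{$\RP$ is ex post efficient and treats equals equally.} Let $\mu=f^\rhd(R)$ and $\nu\neq\mu$, and let $i$ be the first agent in $\rhd$ with $\nu_i\neq\mu_i$. A copy of $\nu_i$ was left at her turn, so $\mu_iP_i\nu_i$. Hence $\mu$ is efficient. If $R_i=R_j$, exchanging the positions of $i$ and $j$ is a bijection on orders that exchanges their objects and affects nobody else. This gives equal-treatment-of-equals.

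\medskip
$(4)\Rightarrow(1)$: Suppose that $f^\rhd(R)=\mu$ and $U(\mu_i,R_i')\subseteq U(\mu_i,R_i)$ for all $i$. If the predecessors of $i$ choose at $R'$ as they do at $R$, then at her turn $\mu_i$ is available and no object in $U(\mu_i,R_i')$ is, so she again chooses $\mu_i$. Thus every order that yields $\mu$ at $R$ also yields $\mu$ at $R'$, and $\RP_\mu(R')\geq\RP_\mu(R)$.

\medskip
$(1)\Rightarrow(2)$: Fix $R$, $i$, $R_i'$ and $A=U(x,R_i)$. Let $R_i''$ list $A$ first, in the order of $R_i'$, and then $O\setminus A$, in the order of $R_i$. On $\Rnull$ this keeps $\emptyset$ last. For $y\notin A$ we have $U(y,R_i'')=U(y,R_i)$, so monotonicity, applied in both directions, gives $f^{iy}(R_i'',R_{-i})=f^{iy}(R)$. For $y\in A$ we have $U(y,R_i'')\subseteq U(y,R_i')$, so $f^{iy}(R_i'',R_{-i})\geq f^{iy}(R_i',R_{-i})$. Since probabilities sum to one,
\[
\sum_{y\in A}f^{iy}(R)=\sum_{y\in A}f^{iy}(R_i'',R_{-i})\geq\sum_{y\in A}f^{iy}(R_i',R_{-i}),
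\]
which is strategy-proofness.

Now let $R_i'$ arise from $R_i$ by a swap, and let $z\in O$. One of the sets $U(z,R_i)$ and $U(z,R_i')$ contains the other. By monotonicity, the differences $f_\mu(R)-f_\mu(R_i',R_{-i})$ with $\mu_i=z$ are therefore all non-negative or all non-positive. If they sum to zero, each of them is zero. This is weak object-wise non-bossiness.

\medskip
$(2)\Rightarrow(3)$: Let $R_i'$ arise from $R_i$ by a swap of two objects other than $z=\mu_i$. Each of the sets $U(z,R_i)$ and $U(z,R_i)\cup\{z\}$ is either all of $O$ or an upper contour set of both $R_i$ and $R_i'$. By strategy-proofness, applied in both directions, agent $i$'s probability of receiving an object from such a set is the same under both reports. Subtracting gives $f^{iz}(R)=f^{iz}(R_i',R_{-i})$, and weak object-wise non-bossiness yields $f_\mu(R)=f_\mu(R_i',R_{-i})$.\qed

\end{document}
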